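\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fpe}{\mathfrak{pe}}
\newcommand{\cD}{\mathcal D}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ssec}{\subsection*}
\newenvironment{stm}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Projective Schur functions are bispherical]
{Projective Schur functions as bispherical functions: a short proof}
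\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Sergeev realized the projective Schur functions $Q_\lambda$ as
bispherical functions of the triples
$(\fq(n),\fq(n)\oplus\fq(n),\fq(n))$ and $(\fpe(n),\fgl(n|n),\fpe(n))$
and found the radial parts of their Laplace operators. We give a short
proof of both theorems. One identity yields all the radial parts.
Schur's formula presents $Q_\lambda$ as the symmetrized character of a
parabolic Verma module, so $Q_\lambda$ is an eigenfunction. The
bispherical functions are then recognized by their leading monomials.
\end{abstract}

\maketitle

\section*{Introduction}

All spaces and algebras are complex. In exponents of $-1$, a
homogeneous element or an index stands for its parity $p\in\{0,1\}$.

\ssec{1.1} The main results of Sergeev's paper \cite{S} are Theorems
1.5 and 1.7 below; statements taken from \cite{S} keep their numbers.
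There the two triples are treated by different methods, and each
identification with $Q_\lambda$ is reduced to a substantial earlier
theorem. For the queer triple this is the character formula of
\cite{Se}, which rests on a Schur--Weyl duality and on Schur's theory of
spin characters. For the periplectic triple it is Stembridge's theorem
on a twisted Gelfand pair \cite{St}, reached through the invariant theory
of $\fpe(n)$. The structure of the twisted adjoint representation
\cite{G} and of the center of $U(\fq(n))$ are used as well.

Here none of these results is needed, and both triples are handled in
the same three steps. Identity (2.2.2) gives the radial parts. A
symmetric polynomial eigenfunction of the radial parts is determined by
its leading term (sec.~2.4). Finally, $Q_\lambda$ is an eigenfunction,
because every summand of Schur's formula (1.2.3) is one (sec.~3.4).
Besides the Poincar\'e--Birkhoff--Witt theorem and Schur's lemma, the
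proof quotes two classical facts: formula (1.2.3), and the description of
the weights of tensor $\fgl(n|n)$-modules by tableaux (sec.~4.3).

The ingredients have the following origins. The induction in sec.~2.3 is
Harish-Chandra's construction of radial parts, see \cite{CM}; for
superalgebras with the same subalgebra on both sides, see \cite{SV,MS}.
Special cases of (2.2.2) are Lemmas 3.8.1 and 4.2 of \cite{S}, and the
computations in secs.~3.1, 4.1 and 4.2 are Sergeev's, rearranged. Pairs
of subalgebras as in sec.~2.1 are studied in general in \cite{Sh2}.
Traces on Verma modules are a known source of eigenfunctions, see
\cite{EK}, and \cite{S} uses characters of ordinary Verma modules to
study $\Omega_3$. The parabolic subalgebra of sec.~3.4 is the one in the
Euler characteristic formula of Penkov and Serganova \cite{PS}. The
triangularity argument is modeled on \cite[Ch.~VI]{Ma}. The product
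(2.4.1) is the Perelomov--Popov formula for $\fq(n)$, due to Nazarov and
to Brundan and Kleshchev \cite{BK,GN}. Section 4.3 adapts the proof of
the Cartan--Helgason theorem \cite[Ch.~V]{H}; for the open Borel orbit
behind it, cf.~\cite{Sh1}. A different realization of $Q_\lambda$, by
spherical polynomials, is given in \cite{ASS}.

\ssec{1.2. The operators and the functions} Put
$\pp_i=x_i\,\pp/\pp x_i$, and let $\cD$ be the algebra of differential
operators with coefficients in $\C(x)=\C(x_1,\dots,x_n)$. On columns
$(f_1,\dots,f_n)$ of functions, define
\begin{equation}\tag{1.2.1}
\begin{aligned}
(Af)_i&=\pp_if_i+\sum_{j\ne i}\frac{2x_ix_j}{x_i^2-x_j^2}(f_i-f_j),\\
(Bf)_i&=(\pp_i-1)f_i+\sum_{j\ne i}
\frac{2x_ix_jf_i-2x_i^2f_j}{x_i^2-x_j^2}.
\end{aligned}
\end{equation}
For a function $\varphi$, let
$\nabla\varphi=(\pp_1\varphi,\dots,\pp_n\varphi)$, and let
$\Omega_{2k+1}\varphi$ be the sum of the entries of
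$(AB)^k\nabla\varphi$, where $k\ge0$. By an \emph{eigenfunction} we mean
a nonzero common eigenfunction of $\Omega_1,\Omega_3,\Omega_5,\dots$.

Let $I$ consist of the even indices $1,\dots,n$ and the odd indices
$\bar1,\dots,\bar n$, the bar being an involution of $I$. For
$1\le i\le n$, put $y_i=x_i$, $y_\bi=-x_i$ and $\pp_\bi=\pp_i$. On
columns $(f_i)_{i\in I}$, define
\begin{equation}\tag{1.2.2}
(Lf)_i=(-1)^i\pp_if_i+\sum_{j\ne i,\bi}\frac{y_i}{y_i-y_j}
\bigl((-1)^jf_i-(-1)^if_j\bigr)+p(i)(f_i+f_\bi).
\end{equation}
For $k\ge1$, let $\widetilde\Omega_k\varphi$ be the sum of the entries of
$L^{k-1}(\pp_i\varphi)_{i\in I}$.

\begin{stm}{1.2.1. Lemma}
The operators $\widetilde\Omega_1,\widetilde\Omega_2,\dots$ have the same
linear span as $\Omega_1,\Omega_3,\dots$.
\end{stm}

\ssec{1.2.2} Let $\lambda=(\lambda_1>\dots>\lambda_m>0)$ be a strict
partition with $m\le n$, padded with zeros to length $n$. Schur's formula
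for the projective Schur function is
\begin{equation}\tag{1.2.3}
Q_\lambda=\frac{2^m}{(n-m)!}\sum_{\sigma\in S_n}\sigma(\Psi_\lambda),
\qquad
\Psi_\lambda=x^\lambda\prod_{i=1}^m\ \prod_{j=i+1}^n
\frac{x_i+x_j}{x_i-x_j}.
\end{equation}
This is a symmetric polynomial with leading term $2^mx^\lambda$ in the
lexicographic order, and it agrees with the Pfaffian definition; see
\cite[Ch.~III, \S\S2, 8]{Ma}.

\begin{stm}{1.2.3. Lemma}
{\em i)} Let $\delta=\prod_{i<j}(x_i+x_j)/(x_i-x_j)$. Every
$\delta^{-1}\Omega_k\delta$ has constant coefficients, and
$\delta^{-1}\Omega_3\delta=\sum\pp_i^3-(\sum\pp_i)^2$.

{\em ii)} Every $Q_\lambda$ is an eigenfunction.

{\em iii)} Suppose that a symmetric polynomial is an eigenfunction, and
that its value at $x_i=t$, $x_j=-t$ does not depend on $t$ for $i\ne j$.
Then it is a multiple of some $Q_\lambda$.
\end{stm}

\ssec{1.3. Bispherical functions} Let $\fk_1,\fk_2$ be subalgebras of a
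Lie superalgebra $\fg$. We call $l\in U(\fg)^*$ \emph{biinvariant} if it
vanishes on $\fk_1U(\fg)+U(\fg)\fk_2$. Given a $\fg$-module $M$, a
$\fk_2$-invariant $v\in M$ and a $\fk_1$-invariant $v^*\in M^*$, the
\emph{bispherical function} $u\mapsto(-1)^{uv}v^*(uv)$ is biinvariant. A
central element $z\in U(\fg)$ acts on biinvariant functionals by
$(zl)(u)=l(uz)$.

Each of our triples comes with an even abelian subalgebra
$\fa=\Span(h_1,\dots,h_n)$. Put $h=\sum t_ih_i$. We identify the
restriction of $l$ to $S(\fa)$ with the series
$l(e^h)\in\C[[t_1,\dots,t_n]]$. Setting $x_i=e^{t_i}$ and
$\pp_i=\pp/\pp t_i$ makes $\cD$ act on the fraction field of this ring.

\ssec{1.4. The queer triple} Let $V$ be the superspace with basis
$(e_i)_{i\in I}$, where $p(e_i)=p(i)$, and let $E_{ij}$ be the matrix
units of $\fgl(V)=\fgl(n|n)$. The subalgebra $\fq(n)$ consists of the
fixed points of the automorphism $\eta:E_{ij}\mapsto E_{\bi\bj}$. Take
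$X_{ij}=E_{ij}$ for $\fgl(V)$, and $X_{ij}=E_{ij}+E_{\bi\bj}$ for
$\fq(n)$. In the respective enveloping algebra, put
\begin{equation}\tag{1.4.1}
X^{(1)}_{ij}=X_{ij},\qquad
X^{(k+1)}_{ij}=\sum_{r\in I}(-1)^rX_{ir}X^{(k)}_{rj}.
\end{equation}
The linear map $\pi_k:E_{ij}\mapsto X^{(k)}_{ij}$ satisfies
\begin{equation}\tag{1.4.2}
[X_{ij},\pi_k(Y)]=\pi_k([X_{ij},Y])\quad\text{for }Y\in\fgl(V).
\end{equation}
Indeed, $\pi_1$ is $1$ or $1+\eta$. The inductive step holds because the
map $E_{ij}\mapsto\sum(-1)^rE_{ir}\otimes E_{rj}$ is equivariant: it
inserts the invariant $\sum(-1)^re_r^*\otimes e_r$ in the middle of
$e_i\otimes e_j^*$. In particular, $\sum_{i\in I}X_{ii}^{(k)}$ is
central.

For $\fq(n)$ and $1\le i,j\le n$, write $e^{(k)}_{ij}=X^{(k)}_{ij}$ and
$f^{(k)}_{ij}=X^{(k)}_{i\bj}$, omitting the superscript if $k=1$.
Replacing $r$ by $\bar r$ in (1.4.1) gives
$X^{(k)}_{\bi\bj}=(-1)^{k-1}X^{(k)}_{ij}$ for all $i,j\in I$. Hence
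$z_k=\sum_{i=1}^ne^{(k)}_{ii}$ is central for odd $k$, and
\begin{equation}\tag{1.4.3}
\begin{gathered}
e^{(k+1)}_{ii}=\sum_{j=1}^n
\bigl(e_{ij}e^{(k)}_{ji}+(-1)^kf_{ij}f^{(k)}_{ji}\bigr),\\
[e_{ij},e^{(k)}_{ji}]=e^{(k)}_{ii}-e^{(k)}_{jj},\qquad
[f_{ij},f^{(k)}_{ji}]=e^{(k)}_{jj}-(-1)^ke^{(k)}_{ii}.
\end{gathered}
\end{equation}

The queer triple is
\[
\fg=\fq(n)\oplus\fq(n),\qquad \fk_1=\Span\{(X,(-1)^XX)\},\qquad
\fk_2=\{(X,X)\}.
\]
We identify $\fq(n)$ with the first summand and take $h_i=e_{ii}$. For
$\lambda$ as in sec.~1.2.2, let $V^\lambda\subset V^{\otimes|\lambda|}$
be an irreducible $\fq(n)$-module of highest weight $\lambda$. In the
$\fg$-module $V^\lambda\otimes(V^\lambda)^*=\End V^\lambda$ the identity
is $\fk_2$-invariant. The ordinary trace, that is, the supertrace pairing
with the parity operator, is a $\fk_1$-invariant functional. Let
$\varphi_\lambda$ be the resulting bispherical function.

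\begin{stm}{1.5. Theorem}
For the queer triple the following hold.

{\em i)} Restriction to $S(\fa)$ is injective on biinvariant functionals.

{\em ii)} For every central $z\in U(\fq(n))$ there is a unique
$\Omega_{(z)}\in\cD$ such that $(zl)(e^h)=\Omega_{(z)}\,l(e^h)$ for all
biinvariant $l$.

{\em iii)} $\Omega_{(z_k)}=\Omega_k$ for all odd $k$.

{\em iv)} $\varphi_\lambda(e^h)$ is a nonzero multiple of
$Q_\lambda(x_1,\dots,x_n)$.
\end{stm}

\ssec{1.6. The periplectic triple} Now let $\fg=\fgl(V)$, with the
involutive automorphism
\[
\theta(E_{ij})=-(-1)^{p(i)(p(j)+1)}E_{\bj\bi}.
\]
The equations $\theta X=(-1)^XX$ and $\theta X=X$ define two copies
$\fk_1$ and $\fk_2$ of $\fpe(n)$, denoted by $\fpe_1$ and $\fpe_2$ in
\cite{S}. Take $h_i=\frac12(E_{ii}+E_{\bi\bi})$ and
$z_k=\sum_{i\in I}X^{(k)}_{ii}$.

For $\lambda$ as in sec.~1.2.2, let $\Lambda$ be the partition with
Frobenius coordinates
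\[
(\lambda_1,\dots,\lambda_m\mid\lambda_1-1,\dots,\lambda_m-1),
\]
and let $V^\Lambda\subset V^{\otimes2|\lambda|}$ be the irreducible
$\fg$-module of shape $\Lambda$. Choose a nonzero homogeneous
$\fk_2$-invariant $v\in V^\Lambda$ and a nonzero $\fk_1$-invariant
$v^*\in(V^\Lambda)^*$, and let $\varphi_\lambda$ be their bispherical
function. The existence of $v$ and $v^*$ belongs to the setting in
\cite{S}; for completeness it is checked in sec.~4.4.

\begin{stm}{1.7. Theorem}
For the periplectic triple the following hold.

{\em i)} Restriction to $S(\fa)$ is injective on biinvariant functionals.

{\em ii)} For every central $z\in U(\fg)$ there is a unique
$\Omega_{(z)}\in\cD$ such that $(zl)(e^h)=\Omega_{(z)}\,l(e^h)$ for all
biinvariant $l$.

{\em iii)} $\Omega_{(z_k)}=\widetilde\Omega_k$ for all $k\ge1$.

{\em iv)} $\varphi_\lambda(e^h)$ is a nonzero multiple of
$Q_\lambda(x_1,\dots,x_n)$.
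\end{stm}

\ssec{1.8. Comparison of conventions} Our (1.2.1) is the recursion
\cite[(1.2.3)]{S}, and our (1.2.2) is \cite[(1.2.5), (1.2.6)]{S}. The last
sum in \cite[(1.2.6)]{S} is printed without a range; its term $j=i$ must
have coefficient $1$, as \cite[(4.4.1), (4.4.2)]{S} confirm. The action
of $z$ is defined in \cite{S} with the principal antiautomorphism, but
computed without it. We follow the computation, since otherwise $z_1$
would give $-\Omega_1$. Headings ii) do not depend on this choice.
Finally, \cite{S} uses one letter for $\Lambda$ and $\lambda$.

\section*{\S2. Radial parts and leading terms}

\ssec{2.1} For the queer triple, let $\theta$ interchange the two
summands. Then in both cases $\fk_1$ is given by $\theta X=(-1)^XX$, and
$\fk_2$ by $\theta X=X$. Put $m_i=(e_{ii},e_{ii})$ in the queer case, and
$m_i=\frac12(E_{ii}-E_{\bi\bi})$ in the periplectic case. These elements
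lie in $\fk_1\cap\fk_2$ and commute with $h$.

Suppose that $E\in\fg$ is homogeneous, $[h,E]=\beta E$ and
$[h,\theta E]=\beta'\theta E$, where $\beta,\beta'$ are linear forms in
$t_1,\dots,t_n$. Put $\gamma(E)=(-1)^Ee^{\beta'-\beta}$. We have
\[
\begin{array}{c|cccc|c}
E&(e_{ij},0)&(f_{ij},0)&(0,e_{ij})&(0,f_{ij})&E_{ij}\\ \hline
\gamma(E)&x_j/x_i&-x_j/x_i&x_i/x_j&-x_i/x_j&y_j/y_i
\end{array}
\]
Thus in both cases $\fg$ is spanned by the $h_i$, the $m_i$, and elements
$E$ with $\gamma(E)\in\C(x)\setminus\{1\}$.

\begin{stm}{2.2. Lemma}
Let $l$ be biinvariant, and put $F(u)=l(e^hu)$ for $u\in U(\fg)$. Then,
for $E$ as in sec.~2.1,
\begin{gather}
F(h_iu)=\pp_iF(u),\qquad F(m_iu)=0,\tag{2.2.1}\\
(1-\gamma(E))\,F(Eu)=F([E+\theta E,u]).\tag{2.2.2}
\end{gather}
\end{stm}

\begin{proof}
The first line holds because $\pp_ie^h=e^hh_i$ and $e^hm_i=m_ie^h$. Since
$E+(-1)^E\theta E\in\fk_1$,
\[
0=l\bigl((E+(-1)^E\theta E)\,e^hu\bigr)
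=e^{-\beta}F(Eu)+(-1)^Ee^{-\beta'}F(\theta E\cdot u).
\]
So $F(\theta E\cdot u)=-\gamma(E)F(Eu)$. Since $E+\theta E\in\fk_2$, the
right side of (2.2.2) equals $F(Eu)+F(\theta E\cdot u)$.
\end{proof}

\ssec{2.3. Proof of headings i) and ii) of Theorems 1.5 and 1.7} We claim
that for each $u\in U(\fg)$ there is $D_u\in\cD$, independent of $l$,
with $F(u)=D_uF(1)$. This is clear for scalars. Suppose it holds in
filtration degree at most $d$, and let $u$ have such a degree. Then
$[E+\theta E,u]$ also has degree at most $d$. So Lemma 2.2 gives the
claim for $h_iu$, for $m_iu$, and for $Eu$ with
$\gamma(E)\in\C(x)\setminus\{1\}$. By sec.~2.1 it holds in degree $d+1$.

If the restriction $F(1)$ vanishes, then every $F(u)$ vanishes, and so
does its constant term $l(u)$. This is i). Since $(zl)(e^h)=F(z)$, we can
take $\Omega_{(z)}=D_z$ in ii). Its action on restrictions is determined
by $z$. Its uniqueness in $\cD$ follows from Lemma 2.4 iii) and heading
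iv), whose proof does not use uniqueness. \qed

\ssec{2.4. Leading terms} Embed $\C(x)$ in the field of iterated Laurent
series
\[
K=\C((x_n^{-1}))\cdots((x_1^{-1})).
\]
This field contains all power series in $x_2/x_1,\dots,x_n/x_{n-1}$, the
$\pp_i$ act on it termwise, and each nonzero element has a
lexicographically largest monomial. In an expression $cx^\mu+\cdots$, the
dots stand for monomials smaller than $x^\mu$, and $c$ may be zero.

\begin{stm}{Lemma}
{\em i)} For $\mu\in\Z^n$ we have
$\Omega_k(x^\mu+\cdots)=\chi_k(\mu)x^\mu+\cdots$, where the polynomials
$\chi_k$ are given by
\begin{equation}\tag{2.4.1}
1-2\sum_{k\ge0}\chi_{2k+1}(\mu)s^{-k-1}
=\prod_{i=1}^n\frac{s-\mu_i(\mu_i+1)}{s-\mu_i(\mu_i-1)}.
\end{equation}

{\em ii)} Two symmetric polynomial eigenfunctions with the same leading
monomial are proportional.

{\em iii)} An operator in $\cD$ that annihilates every $Q_\lambda$ is
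zero.
\end{stm}

\begin{proof}
i) All monomials of $x_ix_j/(x_i^2-x_j^2)$ are smaller than $1$. The same
is true of $x_i^2/(x_i^2-x_j^2)$ for $i>j$, while for $i<j$ this fraction
is $1+\cdots$. So $AB$ sends a column $(c_ix^\mu+\cdots)$ to
$((Tc)_ix^\mu+\cdots)$, where
\[
(Tc)_i=\mu_i(\mu_i-1)c_i-2\mu_i\sum_{j>i}c_j.
\]
Thus $\chi_{2k+1}(\mu)=\sum_i(T^k\mu)_i$. Put
$w=\sum_{k\ge0}s^{-k-1}T^k\mu$ and $r_i=1-2\sum_{j\ge i}w_j$. The equation
$sw=\mu+Tw$ reads $(s-\mu_i(\mu_i-1))w_i=\mu_ir_{i+1}$. Hence
$r_i=r_{i+1}-2w_i$ is $r_{i+1}$ times the $i$th factor in (2.4.1). As
$r_{n+1}=1$, the formula follows.

ii) Let $\mu$ be a partition with $N_a$ parts equal to $a$. For $a\ge1$,
the product (2.4.1) has order $N_a-N_{a+1}$ at $s=a(a+1)$. So the numbers
$\chi_k(\mu)$ determine $\mu$. If two symmetric polynomial eigenfunctions
have leading term $x^\mu$, both have eigenvalues $\chi_k(\mu)$. Were their
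difference nonzero, its leading exponent would be a partition $\nu\ne\mu$
with $\chi_k(\nu)=\chi_k(\mu)$ for all odd $k$, which is impossible.

iii) Let $D=\sum c_\alpha(x)\pp^\alpha\ne0$, and let $x^\nu$ be the
largest monomial occurring in the $c_\alpha$. Then
$D(x^\lambda+\cdots)=q(\lambda)x^{\lambda+\nu}+\cdots$ for a nonzero
polynomial $q$. Strict partitions are Zariski dense in $\C^n$, so
$DQ_\lambda\ne0$ for some $\lambda$.
\end{proof}

\section*{\S3. The triple $(\fq(n),\fq(n)\oplus\fq(n),\fq(n))$}

\begin{stm}{3.1. Lemma}
Let $F$ be a linear map from $U(\fq(n))$ to a $\cD$-module. Suppose that
for all $u$, and for $X=e_{ij}$ or $X=f_{ij}$,
\begin{equation}\tag{3.1.1}
F(e_{ii}u)=\pp_iF(u),\qquad
\bigl(1-(-1)^Xx_j/x_i\bigr)F(Xu)=F([X,u]).
\end{equation}
Then $F(z_k)=\Omega_kF(1)$ for all odd $k$.
\end{stm}

\begin{proof}
Put $d_i^{(k)}=F(e_{ii}^{(k)})$, so that $d^{(1)}=\nabla F(1)$. By
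(1.4.3) and (3.1.1),
\[
d_i^{(k+1)}=\pp_id_i^{(k)}
+\sum_{j\ne i}\frac{x_i}{x_i-x_j}\bigl(d_i^{(k)}-d_j^{(k)}\bigr)
-\sum_{j=1}^n\frac{x_i}{x_i+x_j}\bigl(d_i^{(k)}-(-1)^kd_j^{(k)}\bigr).
\]
The term $j=i$ contributes $0$ for even $k$ and $-d_i^{(k)}$ for odd $k$.
Adding the fractions, we get $d^{(k+1)}=Ad^{(k)}$ for even $k$, and
$d^{(k+1)}=Bd^{(k)}$ for odd $k$.
\end{proof}

\ssec{3.2. Proof of heading iii) of Theorem 1.5} If $E=(X,0)$ and
$u\in U(\fq(n))$, then $[\theta E,u]=0$. So Lemma 2.2 gives (3.1.1) for
$F(u)=l(e^hu)$, and Lemma 3.1 applies. \qed

\medskip
The same lemma applies to traces. Let $\eps_1,\dots,\eps_n$ be the basis
dual to $e_{11},\dots,e_{nn}$.

\begin{stm}{3.3. Lemma}
Let $M=\bigoplus M_\nu$ be a nonzero $\fq(n)$-module with finite
dimensional weight spaces, whose weights lie in
$\lambda-\sum\Z_{\ge0}(\eps_i-\eps_{i+1})$ for some $\lambda\in\Z^n$. If
the $z_k$ act on $M$ by scalars, then
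$\ch M=\sum(\dim M_\nu)x^\nu\in K$ is an eigenfunction.
\end{stm}

\begin{proof}
Put $F(u)=\sum_\nu\tr(u|M_\nu)x^\nu$ for $u$ of weight zero, and $F(u)=0$
for $u$ of any other weight. The first equation in (3.1.1) is clear. In
the second we may assume that $u$ has weight $\eps_j-\eps_i$ and the
parity of $X$, since for other weights or parities both sides vanish.
Then $[X,u]=Xu-(-1)^XuX$. Also
$\tr(uX|M_\nu)=\tr(Xu|M_{\nu+\eps_i-\eps_j})$, which means that
$F(uX)=(x_j/x_i)F(Xu)$. So (3.1.1) holds, and $\Omega_k\ch M=F(z_k)$ is a
multiple of $F(1)=\ch M$.
\end{proof}

\ssec{3.4. Proof of heading ii) of Lemma 1.2.3} Let $\lambda$ have $m$
nonzero parts. The parabolic subalgebra
\[
\fp=\Span(e_{ij},f_{ij}\mid i\le j\text{ or }j>m)
\]
projects onto $\fq(1)^m=\Span(e_{ii},f_{ii}\mid i\le m)$. Let $C$ be an
irreducible $\fq(1)^m$-module on which $e_{ii}$ acts as $\lambda_i$. This
is an irreducible module over the Clifford superalgebra with
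$f_{ii}^2=\lambda_i$, so it is finite dimensional. Put
$M=U(\fq(n))\otimes_{U(\fp)}C$. A complement to $\fp$ has a basis with
one even and one odd vector of weight $\eps_j-\eps_i$ for each pair
$i<j$ with $i\le m$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\ch M=(\dim C)\,x^\lambda\prod_{i\le m,\ i<j}
\frac{1+x_j/x_i}{1-x_j/x_i}=(\dim C)\,\Psi_\lambda.
\]
The even central element $z_k$ preserves $M_\lambda=C$ and acts there by
a scalar, by Schur's lemma. As $C$ generates $M$, it acts by that scalar
on $M$. By Lemma 3.3 the rational function $\Psi_\lambda$ is an
eigenfunction. The $\Omega_k$ commute with permutations of the variables,
so all summands in (1.2.3) are eigenfunctions with the same eigenvalues.
\qed

\medskip
Combining this with Lemma 2.4 ii), we obtain the criterion that serves
for both triples.

\begin{stm}{3.5. Corollary}
A symmetric polynomial eigenfunction with leading monomial $x^\lambda$,
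where $\lambda$ is strict, is a nonzero multiple of $Q_\lambda$.
\end{stm}

\ssec{3.6. Proof of heading iv) of Theorem 1.5} By definition,
$\varphi_\lambda(e^h)=\tr(e^h|V^\lambda)=\ch V^\lambda$. This is the
character of a polynomial $\fgl(n)$-module, hence a symmetric polynomial,
and its leading monomial is $x^\lambda$. It is an eigenfunction by
Schur's lemma and Lemma 3.3. Apply Corollary 3.5. \qed

\ssec{3.7. Proof of headings i) and iii) of Lemma 1.2.3} These headings
are not needed for the theorems.

i) With $m=n$, the module of sec.~3.4 can be formed for every
$\lambda\in\Z^n$. So $\delta x^\lambda=x^\lambda+\cdots$ is an
eigenfunction, with eigenvalues $\chi_k(\lambda)$. The operators
$\delta^{-1}\Omega_k\delta$ and $\chi_k(\pp_1,\dots,\pp_n)$ agree on all
monomials and are therefore equal. Finally,
$\chi_3(\mu)=\sum_i(T\mu)_i=\sum\mu_i^3-(\sum\mu_i)^2$.

iii) By Corollary 3.5 it suffices to show that the leading exponent $\mu$
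of the polynomial is strict. Suppose that $\mu_i=\mu_{i+1}=a>0$, and let
$G(x_i,\dots,x_n)$ be the coefficient of
$x_1^{\mu_1}\cdots x_{i-1}^{\mu_{i-1}}$. Then $G$ has degree $a$ in
$x_i$, and by symmetry in $x_{i+1}$, and the coefficient of
$x_i^ax_{i+1}^a$ in $G$ is nonzero. So $G(t,-t,x_{i+2},\dots,x_n)$ has
degree $2a$ in $t$, contrary to the hypothesis. \qed

\section*{\S4. The triple $(\fpe(n),\fgl(n|n),\fpe(n))$}

\ssec{4.1. Proof of heading iii) of Theorem 1.7} With $F$ as in Lemma
2.2, put $d_i^{(k)}=F(X_{ii}^{(k)})$ for $i\in I$. By (2.2.1) we have
$F(E_{ii}u)=\pp_iF(u)$ for every $i\in I$. In particular,
$d^{(1)}_i=\pp_iF(1)$. Consider the terms of
\[
d_i^{(k+1)}=\sum_{j\in I}(-1)^jF\bigl(E_{ij}X_{ji}^{(k)}\bigr).
\]
The term $j=i$ is $(-1)^i\pp_id_i^{(k)}$. For the others we use (2.2.2),
(1.4.2) and $[E_{ij},E_{ji}]=E_{ii}-(-1)^{i+j}E_{jj}$. If $j\ne i,\bi$,
then $[\theta E_{ij},E_{ji}]=0$, and the term is
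\[
\frac{y_i}{y_i-y_j}\bigl((-1)^jd_i^{(k)}-(-1)^id_j^{(k)}\bigr).
\]
If $j=\bi$, then $\gamma(E_{ij})=-1$ and
$E_{ij}+\theta E_{ij}=2p(i)E_{ij}$, so the term is
$p(i)(d_i^{(k)}+d_\bi^{(k)})$. Thus $d^{(k+1)}=Ld^{(k)}$, and
$F(z_k)=\widetilde\Omega_kF(1)$. \qed

\ssec{4.2. Proof of Lemma 1.2.1} Put $f^\pm_i=f_i\pm f_\bi$ for
$1\le i\le n$. Adding and subtracting the entries $i$ and $\bi$ of
(1.2.2) gives
\[
(Lf)^+=f^++Af^-,\qquad (Lf)^-=Bf^+.
\]
For $f=(\pp_i\varphi)_{i\in I}$ we have $f^-=0$. So the columns
$g_k=(L^{k-1}f)^+$ satisfy $g_1=g_2=2\nabla\varphi$ and
$g_{k+1}=g_k+ABg_{k-1}$. By Pascal's rule,
\[
\widetilde\Omega_k=2\sum_{0\le 2j<k}\binom{k-1-j}{j}\Omega_{2j+1}.
\]
For odd $k$ the last term is $2\Omega_k$, so these equations can be
solved for the $\Omega_k$. \qed

\ssec{4.3. Proof of heading iv) of Theorem 1.7} Let $M=V^\Lambda$ and
$\varphi=\varphi_\lambda(e^h)=v^*(e^hv)$. We check the hypotheses of
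Corollary 3.5.

The $z_k$ act on $M$ by scalars. By secs.~4.1 and 4.2, each
$\Omega_k\varphi$ is therefore a multiple of $\varphi$.

Since $m_iv=0$, we can write $v=\sum v_\nu$, where both $E_{ii}$ and
$E_{\bi\bi}$ act on $v_\nu$ by $\nu_i\in\Z_{\ge0}$. So
$\varphi=\sum v^*(v_\nu)x^\nu$ is a polynomial. The common even part of
$\fk_1$ and $\fk_2$ is the Lie algebra of the connected group
$\{\diag(g,(g^t)^{-1})\mid g\in GL_n\}$. This group fixes $v$ and $v^*$,
and its permutation matrices permute the $h_i$. Hence $\varphi$ is
symmetric.

It remains to find the leading monomial. Order $I$ by
\[
\bar1<1<\bar2<2<\dots<\bar n<n,
\]
and let $\fb^+$ and $\fb^-$ be the upper and lower triangular subalgebras
for this order. For any total order on $I$, the weights of $V^\Lambda$
are the contents of the fillings of $\Lambda$ by elements of $I$ that
increase weakly along rows and columns, with no odd letter repeated in a
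row and no even letter repeated in a column \cite{BR,CPT}. For our order,
the lexicographically largest content is obtained by filling the first
column with $\bar1$, the rest of the first row with $1$, the rest of the
second column with $\bar2$, and so on. This uses each of $\bi$ and $i$
exactly $\lambda_i$ times. So the $\fb^+$-highest weight of $M$ is
$(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)$. Let $w$ be a highest
vector, and let $\xi\in M^*$ equal $1$ on $w$ and vanish on the other
weight spaces. Then $v_\lambda=\xi(v)w$, and
\[
\varphi=\xi(v)\,v^*(w)\,x^\lambda+\cdots.
\]

To see that this coefficient is nonzero, note that
\[
\fg=\fk_1+\fb^+=\fk_2+\fb^-.
\]
Indeed, if $j\ne i,\bi$, then one of $E_{ij}$, $\theta E_{ij}$ lies in
$\fb^+$ and the other in $\fb^-$, while each of $\fk_1$, $\fk_2$ contains
their sum or their difference. The remaining off-diagonal matrix units
are $E_{i\bi}\in\fk_1\cap\fb^-$ and $E_{\bi i}\in\fk_2\cap\fb^+$, with $i$
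even. Now $\fb^+$ preserves $\C w$, and $\fb^-$ preserves $\C\xi$. Since
$M$ and $M^*$ are irreducible,
\[
M=U(\fk_1)w=\C w+\fk_1M,\qquad M^*=U(\fk_2)\xi=\C\xi+\fk_2M^*.
\]
The nonzero functional $v^*$ vanishes on $\fk_1M$, so $v^*(w)\ne0$. The
nonzero vector $v$ is annihilated by $\fk_2M^*$, so $\xi(v)\ne0$. Thus
$\varphi$ has leading monomial $x^\lambda$, and Corollary 3.5 applies.
\qed

\ssec{4.4. Remark: existence of $v$ and $v^*$} Let
$\omega=\sum_{i\in I}e_i\otimes e_\bi$, an odd element of $S^2V$. We have
\[
E_{ij}\omega=e_i\otimes e_\bj+(-1)^{p(i)p(\bj)}e_\bj\otimes e_i,
\]
so $\fk_2\omega=0$ and $\fg\omega=S^2V$. Put $N=|\lambda|$. In the super
exterior power $\bigwedge^N(S^2V)$, the Leibniz rule reads
\[
X(\zeta\wedge\omega^{r})=X\zeta\wedge\omega^{r}
\pm r\,\zeta\wedge X\omega\wedge\omega^{r-1}.
\]
By descending induction on $r$, the submodule generated by $\omega^N$
contains all $\zeta\wedge\omega^r$, and so is the whole space. By the
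classical plethysm \cite[Ch.~I, \S8, Ex.~6]{Ma}, this space is the direct
sum of the $V^\Lambda$ over the strict partitions $\lambda$ of $N$ with
at most $n$ parts. Hence the component of $\omega^N$ in each $V^\Lambda$
is a nonzero $\fk_2$-invariant. The same argument, applied to the
$\fk_1$-invariant $\sum e_i^*\otimes e_\bi^*$, gives $v^*$.

\end{document}
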